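\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\E{{\mathbf E}}
\def\P{{\mathbf P}}
\def\R{{\mathbb R}}
\def\B{{\mathbb B}}
\def\I{{\mathbb I}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\G{{\mathcal G}}
\def\F{{\mathcal F}}

\title{A Short Proof of the Consistency Rate of\\ Ensemble Projection Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ensemble projection pursuit regression (ePPR) of Zhan, Zhang and Xia fits ridge
functions greedily on random subsets of the predictors and averages the fits. Its
consistency rate was derived from a sharp bound on the metric entropy of the convex hull
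of ReLU$^s$ neurons. In this paper, we give a self-contained proof that needs no such
bound. Among any $k$ neurons, one is close to the span of the others. Deleting such
neurons one at a time bounds the Gram determinant, and the Gram determinant controls the
greedy error. The argument holds for every distribution of the predictors on the unit
ball. It gives larger exponents than those originally stated, both for the approximation
error and for the risk. We also show that the originally printed tuning conditions need
a correction, and we supply one.
\end{abstract}

\section{Introduction}

Projection pursuit regression (PPR) goes back to Friedman and Stuetzle \cite{FS}. Given a
response $Y$ and a predictor $X\in\R^p$, it estimates $m(X)=\E(Y|X)$ by a sum of ridge
functions, which are found one after another from the current residual. Jones \cite{Jones}
proved that the procedure converges. If all coefficients are refitted after each step, one
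obtains the orthogonal greedy algorithm (OGA). On the convex hull of a bounded dictionary,
its squared error after $k$ steps is $O(k^{-1})$ \cite{DT,BCDD}.

Zhan, Zhang and Xia \cite{ZZX} introduced a variant, the additive greedy algorithm (AGA),
in which each step adds a group of neurons with a common direction. Their estimator ePPR
restricts each step to $q$ randomly chosen predictors, following the feature bagging of
\cite{Ho}, and averages independent runs. Suppose that $m$ is a sum of ridge functions,
each involving $q$ predictors and having an $s$-th derivative of bounded variation. Their
main theorem states that the risk of suitably tuned ePPR is
$O(n^{-\alpha_*(s,q)}\ln^4n)$, whatever the distribution of $X$, where
\begin{equation}\label{alpha}
\alpha_*(s,q)=\frac{1+\frac{2s+1}{2q}}
{1+\frac{2s+1}{2q}+\bigl(1+\frac1{2s}\bigr)\bigl(1-\frac1{2q}\bigr)} .
\end{equation}
This is Theorem 5 of \cite{ZZX}, and the case $q=p$ is their Theorem 3. Theorem numbers
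and quoted formulas refer throughout to the arXiv version. The difficult step is to show
that the squared greedy error decays faster than $k^{-1}$, which they do in their
Theorem 1 and Lemma 1. The purpose of this paper is to prove that step, and the
consistency rate with it, from first principles.

\subsection{Related work and our contribution}

Let $\rho_j$ be the distance from the $j$-th selected neuron to the span of the earlier
ones. Siegel and Xu \cite{SXoga} showed that a lower bound on $\sum_j\rho_j^{-2}$ yields a
fast rate for OGA. They obtained such a bound from the metric entropy of the convex hull
of the dictionary, and \cite{ZZX} follows them. The simplest version known to us is that
of Li and Siegel \cite{LS}, who bound $\prod_j\rho_j$ by comparing volumes. Their argument
is short, but for neurons it must be combined with the sharp entropy theorem of
\cite{SXsharp}, where most of the work lies. The product can also be bounded through
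Kolmogorov widths \cite{DPW}. For an arbitrary selection rule this is done in \cite{WSH},
with a logarithmic loss, and the widths must again be estimated separately. Sharp
approximation rates in the uniform norm, and hence for every distribution of $X$, were
proved by Siegel \cite{Siegel} using discrepancy theory. Our contribution is as follows.

\begin{itemize}
\item A direct bound on $\prod_j\rho_j$. This product does not depend on the order of the
neurons. It is therefore enough to find \emph{one} neuron that is close to the span of the
others, put it last, and induct. Such a neuron comes from a linear dependence among
finitely many polynomials. No entropy numbers or widths are needed. We are not aware of an
earlier use of this elimination argument for greedy rates.

\item Stronger conclusions. The squared error of AGA decays like $k^{-1-(2s+1)/q}$ for
every distribution of $X$. In \cite{ZZX} the rate is $k^{-1-(2s+1)/(2p)}$ for $q=p$ and a
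density bounded above and below, and $k^{-1-(2s-1)/(2q)}$ in general. The risk exponent
improves from $\alpha_*(s,q)$ to $(q+2s+1)/(2q+2s+1)$.

\item A risk bound for all values of the tuning parameters. This is needed because the
tuning printed in \cite{ZZX} does not give the stated rate; see Remark \ref{tuning}.
\end{itemize}

The other ingredients are known, and we include their proofs. The greedy recursion is that
of \cite{DT,BCDD,SXoga,LS}. Lemma \ref{cluster} is a weighted form of the packing lemma of
Chazelle and Welzl \cite{CW}, proved by their induction on the dimension. In
Lemma \ref{near}, the device of mixing a given measure with a uniform one is taken from
\cite{Matousek,Siegel}. The fact that nearby neurons are polynomials outside a thin region
is also used in \cite{SXsharp,Siegel}. Lemma \ref{risk} is a standard inequality of the
kind found in \cite{GKKW,BCK}; we prove it by the counting of \cite{BMM} and the offset
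symmetrization of \cite{LRS}.

\subsection{Organization of this paper}
Section \ref{s.aga} describes AGA and states its convergence rate. Section \ref{s.eppr}
states the consistency results for ePPR. All proofs are in Section \ref{s.proofs}, and
Section \ref{s.disc} closes with a short discussion.

\section{PPR with the additive greedy algorithm}\label{s.aga}

Fix integers $s\ge1$ and $1\le q\le p$, and put
\[
Q=\binom pq,\qquad \beta=\frac{2s+1}{2q},\qquad \gamma=1+2\beta .
\]
The predictor $X$ takes values in the closed unit ball $\B^p_1$ of $\R^p$, and $\Theta^q$
is the unit sphere of $\R^q$. The activation is $\sigma_s(v)=\max(v,0)^s$. A
\emph{neuron} is a function
\[
g(x)=\sigma_s(\theta^\top x_\A+b),\qquad
\A\subseteq\{1,\dots,p\},\quad |\A|=q,\quad \theta\in\Theta^q,\quad b\in[-2,2],
\]
where $x_\A$ is the subvector indexed by $\A$. Let $\G$ be the set of all neurons. The
letter $C$ denotes constants that depend only on $s$ and $p$.

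Let $P$ be any law of $(X,Y)$ with $\E Y^2<\infty$, and let $\mathscr H=L^2(P)$, with norm
$\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. We say that $h$ has
\emph{variation at most $V$} if it is a limit in $\mathscr H$ of finite sums
$\sum_ja_jg_j$ with $g_j\in\G$ and $\sum_j|a_j|\le V$. The infimum of such $V$ is the
variation norm of \cite{ZZX}, because their dictionary has the same absolutely convex hull
as $\G$. For such an $h$,
\begin{equation}\label{dual}
|\langle\delta,h\rangle|\le V\max_{g\in\G}|\langle\delta,g\rangle|
\qquad\text{for all }\delta\in\mathscr H .
\end{equation}

\medskip\noindent{\bf PPR.aga.}
Fix a group size $J\ge1$ and an input $y\in\mathscr H$. Set $m_0=0$ and $\delta_0=y$. In
step $k$, draw a subset $\A_k$ of size $q$ uniformly and independently of the past. Choose
$\theta\in\Theta^q$, knots $b_1,\dots,b_J\in[-2,2]$ and coefficients with
$\sum_j|a_j|\le1$ so as to maximize
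\begin{equation}\label{select}
\Bigl|\Bigl\langle\delta_{k-1},\sum_{j=1}^Ja_j\,
\sigma_s(\theta^\top x_{\A_k}+b_j)\Bigr\rangle\Bigr| .
\end{equation}
Let $m_k$ be a least squares fit to $y$ from the span of the $kJ$ neurons chosen so far,
and set $\delta_k=y-m_k$. Ties may be broken in any measurable way.
\medskip

The population version takes $y=m(X)$. The sample version takes $P$ to be the empirical
law of the data and $y=Y$. One may also draw several subsets in each step and keep the one
with the largest value of \eqref{select}; the results and proofs are unchanged. We write
$\E_\Xi$ for the expectation over the subsets.

\begin{theorem}[upper bound of AGA]\label{aga}
For every law $P$, every $y\in\mathscr H$, every $h$ of variation at most $V$ and all
$k,J\ge1$,
\[
\E_\Xi\|y-m_k\|^2\le\|y-h\|^2+CV^2k^{-\gamma}+\|y\|^2e^{-k/(4Q)} .
\]
If $q=p$, the bound holds without the expectation and without the last term.
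\end{theorem}

\begin{remark}
The case $q=p$, $y=m(X)$ contains Theorem 1 of \cite{ZZX}, with a larger exponent and no
condition on the density. For OGA under Lebesgue measure, the exponent $\gamma$ is due to
\cite{SXoga,SXsharp}. In that setting no $k$-term approximation does better, apart from
logarithmic factors; see \cite{Siegel}.
\end{remark}

\section{Ensemble PPR estimator}\label{s.eppr}

Let $(X_i,Y_i)$, $1\le i\le n$, be i.i.d.\ copies of $(X,Y)$, and let $\mu$ be the law of
$X$. Write $T_tv=\max\{\min\{v,t\},-t\}$ for truncation at level $t$.

\medskip\noindent{\bf ePPR.aga.}
Run the sample version $B$ times, each for $k_n$ steps with group size $J_n$, and call the
outputs $m_{k_n,1},\dots,m_{k_n,B}$. The estimator and its risk are
\[
\hat m^{ens}=\frac1B\sum_{r=1}^BT_{t_n}m_{k_n,r},\qquad
\mathbf{MISE}(\hat m^{ens})=\E\int|\hat m^{ens}-m|^2\,d\mu ,
\]
where the expectation is over both the data and the subsets.
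\medskip

Let $TV_s[-1,1]$ consist of the functions $f$ such that $f^{(s-1)}$ is absolutely
continuous and $f^{(s)}$ has finite total variation $TV(f^{(s)})$. The extended PPR model
is
\begin{equation}\label{model}
m(x)=\sum_{\iota=1}^\infty f_\iota(\theta_\iota^\top x_{\C_\iota}),\qquad
\sum_{\iota=1}^\infty\bigl\{\|f_\iota\|_\infty+TV(f_\iota^{(s)})\bigr\}<\infty,
\end{equation}
with $|\C_\iota|=q$, $\theta_\iota\in\Theta^q$ and $f_\iota\in TV_s[-1,1]$.

\begin{theorem}[consistency rate]\label{rate}
Assume \eqref{model} and $\E e^{cY^2}<\infty$ for some $c>0$, and let $t_n\asymp\ln n$.
Then, uniformly in $k_n$, $J_n$ and $B$,
\begin{equation}\label{main}
\mathbf{MISE}(\hat m^{ens})=O\Bigl(k_n^{-\gamma}+\frac{k_nJ_n\ln^3n}{n}\Bigr).
\end{equation}
Moreover, $\zeta=\gamma/(\gamma+1)-\alpha_*(s,q)$ is positive. With
$k_n\asymp n^{1/(\gamma+1)}$, the risk is therefore
\[
O(n^{-\alpha_*(s,q)}\ln^3n)\ \text{ if }J_n=O(n^\zeta),\qquad
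O(n^{-\gamma/(\gamma+1)}\ln^3n)\ \text{ if }J_n=O(1).
\]
\end{theorem}

For every choice of $k_n$ and $J_n$, the bound \eqref{main} is at least as strong as the
one from which \cite{ZZX} deduces its rate, namely
\begin{equation}\label{theirs}
O\Bigl(k_n^{-1-\frac{2s-1}{2q}}+J_n^{-2s}+\frac{k_nJ_n\ln(pk_nJ_n)\ln^3n}{n}\Bigr).
\end{equation}
For $s=1$ and $q=p$, the exponent $\gamma/(\gamma+1)=(p+3)/(2p+3)$ is the minimax exponent
for a ball of the variation space \cite{PN}. The same proof gives consistency in the
extended additive model, which for $q=p$ includes every square integrable $m$.

\begin{theorem}[consistency]\label{cons}
Assume $\E Y^2<\infty$ and $m(x)=\sum_{\tau=1}^Lf_\tau(x_{\C_\tau})$, where $|\C_\tau|=q$
and $\E f_\tau^2(X_{\C_\tau})<\infty$. If $k_n,t_n\to\infty$ and
$t_n^2k_nJ_n\ln n/n\to0$, then $\mathbf{MISE}(\hat m^{ens})\to0$.
\end{theorem}

\begin{remark}\label{tuning}
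Our tuning conditions differ from those printed in \cite{ZZX}, and some change is
unavoidable. Their Theorems 3 and 5 prescribe $k_n\asymp n^a$ and $J_n\asymp n^{a^2}$ with
$a=(1+\frac{2s-1}{2q})/(2s)$, reading their $r$ as $s$. For $s=q=1$ this gives
$k_nJ_n\asymp n^{21/16}$, so \eqref{theirs} itself diverges. Their Theorem 4 asserts
consistency for $t_n\asymp\ln n$ when $k_n,J_n\to\infty$ and $k_nJ_n\ln(k_nJ_n)/n\to0$.

Both statements fail for the algorithm as defined, which leaves ties open. Take $p=q=s=1$,
$X$ uniform on $[-1,1]$, $m=0$ and $J_n\ge4$. The maximum in \eqref{select} is attained
with one nonzero coefficient, so $J_n-1$ knots are free in each step. The design points
cut $[-1,1]$ into $n+1$ gaps. Three knots placed at the ends and the midpoint of a gap
produce a tent function that vanishes on the sample, and any multiple of it may be added
to the least squares fit. Let every run add very large tents in the longest gaps, using at
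least $\min\{k_nJ_n/6,\,n+1\}$ of them. Then $\hat m^{ens}=t_n$ on at least half of each
such gap, and the risk is at least a constant times $t_n^2\min\{1,k_nJ_n/n\}$. This
diverges for $k_nJ_n\asymp n^{21/16}$. It also diverges for
$k_nJ_n\asymp n/\ln^{3/2}n$, which their Theorem 4 allows.
\end{remark}

\section{Proofs}\label{s.proofs}

Lemmas \ref{cluster}--\ref{gram} lead to Theorem \ref{aga}. Lemmas \ref{ridge} and
\ref{risk} then turn it into Theorems \ref{rate} and \ref{cons}.

\begin{lemma}[a cluster of directions]\label{cluster}
Let $\nu$ be a probability measure on $\R^{q+1}$ that gives mass zero to every hyperplane
through the origin. For unit vectors $u,v$, put
$\Delta(u,v)=\nu\{z:(u^\top z)(v^\top z)<0\}$. Given unit vectors $u_1,\dots,u_k$ and
$0<\epsilon\le1$, there is a unit vector $v$ such that $\Delta(u_i,v)\le q\epsilon$ for at
least $k\epsilon^q/2$ indices $i$.
\end{lemma}

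\begin{proof}
The number $\Delta(u,v)$ is the measure of the symmetric difference of two half-spaces.
Hence $\Delta$ is continuous, satisfies the triangle inequality, and has $\Delta(u,-u)=1$.
For $d=0,\dots,q$, we find a subspace $W$ of codimension $d$, a set $I$ of at least
$k\epsilon^d$ indices, and unit vectors $v_i\in W$ with $\Delta(u_i,v_i)\le d\epsilon$ for
$i\in I$. For $d=0$, take $v_i=u_i$.

Suppose this is done for some $d<q$, so that $\dim W\ge2$. Move from $v_i$ towards $-v_i$
along a great circle in $W$, and stop at the first point $w_i$ with
$\Delta(v_i,w_i)=\epsilon$. A random $z\sim\nu$ satisfies $(v_i^\top z)(w_i^\top z)<0$
with probability $\epsilon$. So some $z$ does this for at least $\epsilon|I|$ indices.
For each of them, the arc from $v_i$ to $w_i$ contains a point of $W\cap z^\perp$, and
this point is within $\Delta$-distance $\epsilon$ of $v_i$. The subspace $W\cap z^\perp$
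has codimension $d+1$, since $v_i^\top z\ne0$. This completes the induction. When $d=q$,
the line $W$ has only two unit vectors, and one of them serves at least half of $I$.
\end{proof}

\begin{lemma}[an almost redundant neuron]\label{near}
There is $C_0=C_0(s,p)$ such that, for every law of $X$ and all $g_1,\dots,g_k\in\G$, some
$g_i$ is within distance $C_0k^{-\beta}$ of the span of the others.
\end{lemma}

\begin{proof}
It suffices to find $\lambda\in\R^k$ with
\begin{equation}\label{relation}
\max_i|\lambda_i|=1,\qquad \Bigl\|\sum_i\lambda_ig_i\Bigr\|\le Ck^{-\beta}.
\end{equation}
At least $k/Q$ of the neurons use the same subset $\A$. Keeping only these and replacing
$X$ by $X_\A$, we may assume $p=q$. We may also assume that $X$ has a density. Indeed,
replace $X$ by $(1-\eta)X+\eta U$, with $U$ independent and uniform on the ball. As
$\eta\to0$ the Gram matrix of the $g_i$ converges, and \eqref{relation} passes to the
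limit by compactness of $\{\max_i|\lambda_i|=1\}$.

Let $M=\binom{q+s}{s}$, the dimension of the space of polynomials of degree at most $s$ on
$\R^q$, and let $\epsilon=\{2(M+1)/k\}^{1/q}$. If $\epsilon>1$, then $k$ is bounded and
\eqref{relation} follows from $\|g_1\|\le3^s$. So let $\epsilon\le1$. With $Z=(X,1)$,
write $g_i=c_i\sigma_s(u_i^\top Z)$, where $u_i$ is a unit vector and $1\le c_i\le5^{s/2}$.
Apply Lemma \ref{cluster} to the equal mixture of the law of $Z$ and the standard Gaussian
law. After relabelling, $\Delta(u_i,v)\le q\epsilon$ for $i\le M+1$. The Gaussian measure
of $\{z:(u_i^\top z)(v^\top z)<0\}$ is the angle between $u_i$ and $v$ divided by $\pi$.
Therefore
\[
|u_i-v|\le2\pi q\epsilon,\qquad \P(S_i)\le2q\epsilon,\qquad
\text{where } S_i=\{(u_i^\top Z)(v^\top Z)<0\}.
\]
Put $\tilde g_i=c_i(u_i^\top Z)^s\,\I(v^\top Z>0)$. Outside $S_i$ we have $g_i=\tilde g_i$
almost surely. On $S_i$,
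\[
|g_i-\tilde g_i|=c_i|u_i^\top Z|^s\le c_i|(u_i-v)^\top Z|^s\le C\epsilon^s .
\]
Hence $\|g_i-\tilde g_i\|\le C\epsilon^{s+1/2}\le Ck^{-\beta}$. The $M+1$ functions
$\tilde g_i$ are polynomials of degree at most $s$ times a common indicator, so they are
linearly dependent. The coefficients of a dependence, scaled to have largest modulus one
and padded with zeros, satisfy \eqref{relation}.
\end{proof}

\begin{remark}
If $X$ has a bounded density, as in Theorem 1 of \cite{ZZX}, then Lemma \ref{cluster} is
not needed. By the pigeonhole principle, $M+1$ of the $u_i$ lie within $Ck^{-1/q}$ of one
unit vector $v$. Each $S_i$ then confines $X$ to a slab of width $Ck^{-1/q}$.
\end{remark}

\begin{lemma}[elimination]\label{gram}
Let $g_1,\dots,g_k\in\G$ be linearly independent in $\mathscr H$, and let $\rho_j$ be the
distance from $g_j$ to the span of $g_1,\dots,g_{j-1}$. Then
$\sum_{j=1}^k\rho_j^{-2}\ge k^\gamma/C$.
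\end{lemma}

\begin{proof}
The product $\prod_j\rho_j^2$ is the Gram determinant of $g_1,\dots,g_k$, so it does not
change when the neurons are reordered. Put last the neuron given by Lemma \ref{near}. Its
distance to the span of the others is at most $C_0k^{-\beta}$. Repeating this with the
remaining neurons gives
\[
\prod_{j=1}^k\rho_j\le C_0^k\,(k!)^{-\beta}\le\bigl\{C_0(e/k)^\beta\bigr\}^k .
\]
By the inequality of arithmetic and geometric means,
$\sum_j\rho_j^{-2}\ge k(\prod_j\rho_j)^{-2/k}\ge C_0^{-2}e^{-2\beta}k^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aga}]
Put $e_i=\|\delta_i\|^2-\|y-h\|^2$ and $\tau_i=\max_{g\in\G}|\langle\delta_i,g\rangle|$.
The sequence $e_i$ is nonincreasing. Since $\langle\delta_i,y\rangle=\|\delta_i\|^2$,
expanding $\|\delta_i-(y-h)\|^2\ge0$ and using \eqref{dual} gives
\begin{equation}\label{corr}
e_i\le2\langle\delta_i,h\rangle\le2V\tau_i .
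\end{equation}

Call step $i$ \emph{good} if one of the $J$ neurons that it adds attains $\tau_{i-1}$.
This happens whenever some neuron on $\A_i$ attains $\tau_{i-1}$. Indeed, the maximum of
\eqref{select} is then $\tau_{i-1}$, and $\sum_j|a_j|\le1$ forces a neuron of the chosen
group to attain it. Given the past, each step is thus good with probability at least $1/Q$.

Let $K$ be the number of good steps among the first $k$. We claim that
\begin{equation}\label{path}
e_k\le CV^2K^{-\gamma}\qquad\text{whenever }K\ge1 .
\end{equation}
We may assume $e_k>0$, so that $e_i,\tau_i>0$ for all $i\le k$. Let $g_1,\dots,g_K$ be
maximizing neurons added in the good steps, and suppose that $g_j$ is added in step $i$.
Let $g_j^\perp$ be its component orthogonal to $g_1,\dots,g_{j-1}$, and put
$\rho_j=\|g_j^\perp\|$. The residual $\delta_{i-1}$ is orthogonal to $g_1,\dots,g_{j-1}$,
so $|\langle\delta_{i-1},g_j^\perp\rangle|=\tau_{i-1}$, and in particular $\rho_j>0$. The
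refit may add any multiple of $g_j^\perp$ to $m_{i-1}$. Together with \eqref{corr}, this
gives
\[
e_{i-1}-e_i\ge\frac{\tau_{i-1}^2}{\rho_j^2}\ge\frac{e_{i-1}e_i}{4V^2\rho_j^2},
\qquad\text{that is,}\qquad
\frac1{e_i}-\frac1{e_{i-1}}\ge\frac1{4V^2\rho_j^2}.
\]
In the other steps $1/e_i$ does not decrease. Summing and applying Lemma \ref{gram} proves
\eqref{path}.

If $q=p$, then $K=k$ and we are done. In general,
$\E_\Xi e^{-K}\le\{1-(1-e^{-1})/Q\}^k\le e^{-k/(2Q)}$. By Markov's inequality, the event
$K<k/(4Q)$ has probability at most $e^{-k/(4Q)}$. Use $e_k\le\|y\|^2$ on this event and
\eqref{path} on its complement.
\end{proof}

We turn to the statistical results. Say that $h$ has \emph{uniform variation at most $V$}
if it is a uniform limit on $\B^p_1$ of finite sums $\sum_ja_jg_j$ with $g_j\in\G$ and
$\sum_j|a_j|\le V$. Such an $h$ has variation at most $V$ under every law, and in
particular under the empirical law.

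\begin{lemma}[ridge functions]\label{ridge}
If $f\in TV_s[-1,1]$, $|\C|=q$ and $\theta\in\Theta^q$, then $f(\theta^\top x_\C)$ has
uniform variation at most $C\{\|f\|_\infty+TV(f^{(s)})\}$.
\end{lemma}

\begin{proof}
Take $f^{(s)}$ right continuous. By Taylor's formula,
\[
f(v)=\psi(v)+\frac1{s!}\int_{(-1,1]}\sigma_s(v-a)\,df^{(s)}(a),\qquad v\in[-1,1],
\]
where $\psi$ is a polynomial of degree at most $s$. The integral is a uniform limit of
sums whose coefficients have total modulus at most $TV(f^{(s)})$. It also follows that
$\|\psi\|_\infty\le\|f\|_\infty+2^sTV(f^{(s)})$. For fixed distinct
$b_0,\dots,b_s\in[1,2]$, the functions $\sigma_s(v+b_j)=(v+b_j)^s$ form a basis of the
polynomials of degree at most $s$ on $[-1,1]$. The coefficients of $\psi$ in this basis
are at most $C\|\psi\|_\infty$ in modulus.
\end{proof}

From now on, $P$ and $\|\cdot\|$ refer to the law of $(X,Y)$, while $P_n$ and
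$\|\cdot\|_n$ refer to the empirical law. We write $Pf=\int f\,dP$.

\begin{lemma}[from training error to risk]\label{risk}
Let $\tilde m$ be a possibly randomized estimator that is a linear combination of at most
$N$ neurons. For $n\ge2$ and $t\ge1$, with $\eta=\|Y-T_tY\|$,
\[
\E\|T_t\tilde m-m\|^2\le4\bigl\{\E\|Y-\tilde m\|_n^2-\|Y-m\|^2\bigr\}
+\frac{Ct^2N\ln(nt)}n+10\|Y\|\eta .
\]
\end{lemma}

\begin{proof}
\emph{Counting.} Let $\F$ be the countable class of functions
$T_t(\lfloor n\phi\rfloor/n)$, where
$\phi(x)=\sum_{j\le N}c_j\sigma_s(w_j^\top x+b_j)$ has rational parameters. The function
$\hat m=T_t\tilde m$ is uniformly within $2/n$ of a member of $\F$. We use the following
standard consequence of Sauer's lemma \cite{Sauer}: $L$ affine functions $A_l$ on $\R^D$
produce at most $(L+1)^D$ patterns $(\I(A_l\ge0))_{l\le L}$.

Fix $x_1,\dots,x_n$. The signs of the numbers $w_j^\top x_i+b_j$ form at most
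$(n+1)^{(p+1)N}$ patterns. Given the pattern, the values $\phi(x_i)$ are linear in the
$N\binom{p+s}s$ coefficients of the polynomials $c_j(w_j^\top x+b_j)^s$. The rounded and
truncated values are determined by the comparisons $\phi(x_i)\ge l/n$ for integers
$|l|\le nt+1$, and there are at most $n(2nt+3)$ comparisons. Hence $\F$ has at most $e^H$
restrictions to the $n$ points, where $H=CN\ln(nt)$.

\emph{Symmetrization.} Put $Y'=T_tY$ and $m'=\E(Y'|X)$. For $|f|\le t$, let
$\ell_f=(Y'-f)^2-(Y'-m')^2$. Then
\[
P\ell_f=\|f-m'\|^2,\qquad|\ell_f|\le4t^2,\qquad P\ell_f^2\le16t^2P\ell_f .
\]
Let $\kappa=1/(32t^2)$ and $\omega_f=2\ell_f-\kappa\ell_f^2$, so that
$|\omega_f|\le3|\ell_f|$. We have
\[
P\ell_f-2P_n\ell_f\le2(P-P_n)\ell_f-2\kappa P\ell_f^2
=(P-P_n)\omega_f-\kappa(P+P_n)\ell_f^2 .
\]
Replace $P$ by an independent copy of $P_n$ using Jensen's inequality, and swap the two
samples according to independent random signs $\varepsilon_i$. This gives
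\[
\E\sup_{f\in\F}(P\ell_f-2P_n\ell_f)\le\frac2n\,\E\sup_{f\in\F}R_f,\qquad
R_f=\sum_{i=1}^n\{\varepsilon_i\omega_f-\kappa\ell_f^2\}(X_i,Y_i).
\]
Given the data, $\E_\varepsilon e^{\lambda R_f}\le1$ for $\lambda=2\kappa/9$, because
$\cosh u\le e^{u^2/2}$. At most $e^H$ of the variables $R_f$ are distinct, so
$\E_\varepsilon\sup_fR_f\le H/\lambda$. Replacing $\hat m$ by a member of $\F$ changes the
loss by at most $8t/n$. Therefore
\begin{equation}\label{dev}
\E\|\hat m-m'\|^2\le2\,\E P_n\ell_{\hat m}+Ct^2N\ln(nt)/n .
\end{equation}

\emph{Truncation.} Since $T_t$ is a contraction, $\|Y'-\hat m\|_n\le\|Y-\tilde m\|_n$.
Since conditional expectation is an orthogonal projection, $\|m-m'\|\le\eta$ and
$\bigl|\|Y'-m'\|-\|Y-m\|\bigr|\le\eta$. Thus
\[
\E P_n\ell_{\hat m}\le\E\|Y-\tilde m\|_n^2-\|Y-m\|^2+2\|Y\|\eta .
\]
Insert this into \eqref{dev}, and use $\|\hat m-m\|^2\le2\|\hat m-m'\|^2+2\eta^2$ and
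$\eta\le\|Y\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Let $h$ be a fixed function of uniform variation at most $V$. Apply Theorem \ref{aga} to
the empirical law and take expectations. As
$\E\|Y-h\|_n^2=\|Y-m\|^2+\|m-h\|^2$, each run satisfies
\[
\E\|Y-m_{k_n,r}\|_n^2-\|Y-m\|^2\le\|m-h\|^2+C(V^2+\|Y\|^2)k_n^{-\gamma}.
\]
By Lemma \ref{risk} with $N=k_nJ_n$, and by convexity of the squared norm,
\begin{equation}\label{oracle}
\begin{aligned}
\mathbf{MISE}(\hat m^{ens})\le{}&4\|m-h\|^2+C(V^2+\|Y\|^2)k_n^{-\gamma}\\
&+\frac{Ct_n^2k_nJ_n\ln(nt_n)}n+10\|Y\|\,\|Y-T_{t_n}Y\| .
\end{aligned}
\end{equation}
The series in \eqref{model} converges uniformly, so $m$ has finite uniform variation by
Lemma \ref{ridge}. Take $h=m$. Also
$\|Y-T_{t_n}Y\|^2\le e^{-ct_n^2/2}\,\E(Y^2e^{cY^2/2})=O(n^{-2})$. This proves \eqref{main}.

By \eqref{alpha}, the inequality $\zeta>0$ is equivalent to
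$\gamma(1-\frac1{2q})(1+\frac1{2s})>1+\beta$. Now
$\gamma(1-\frac1{2q})\ge1+\beta-\frac1{2q}=1+\frac sq$, and
$(1+\frac sq)(1+\frac1{2s})=1+\beta+\frac1{2s}$. So $\zeta>0$, and the two rates follow by
substitution in \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}]
The derivation of \eqref{oracle} used only $\E Y^2<\infty$. For fixed $h$, every term on
its right side except the first tends to zero. It remains to make $\|m-h\|$ arbitrarily
small. By the Stone--Weierstrass theorem, the span of the functions
$\exp(w^\top x_{\C_\tau})$, $w\in\R^q$, is uniformly dense in the continuous functions of
$x_{\C_\tau}$. It is therefore dense in $L^2$ of the law of $X_{\C_\tau}$. Each of these
functions has finite uniform variation by Lemma \ref{ridge}. Approximating each $f_\tau$
in this way completes the proof.
\end{proof}

\section{Discussion}\label{s.disc}

The proof of Theorem \ref{aga} uses the form of the neurons only through Lemma \ref{near}.
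Suppose that, among any $k$ elements of a dictionary in a Hilbert space, one is within
$C_0k^{-\beta}$ of the span of the others. The same argument then shows that OGA has
squared error $O(k^{-1-2\beta})$ on the convex hull of that dictionary. This condition
concerns only finite subsets of the dictionary, which makes it easy to verify.

The bound \eqref{main} has no approximation term in $J_n$, since the model \eqref{model}
already lies in the variation space of single neurons. Large groups may help in practice,
but they are not needed for the rate. We have not treated the lower bound or the BIC
stopping rule of \cite{ZZX}. As in that paper, we assume that \eqref{select} is maximized
exactly.

\end{document}
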